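\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Sp}{\mathbb S^d_+}
\newcommand{\I}{\mathbb I}
\newcommand{\cW}{\mathcal W}
\newcommand{\bW}{\overline{\mathcal W}}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathsf A}
\newcommand{\ii}{\mathrm i}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
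\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Stability of hyperelastic shock fronts]{Stability of classical shock fronts for general Hadamard materials and for isotropic hyperelastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L67, 35Q74, 74J40}
\keywords{Hyperelastic shocks, Hadamard materials, Mooney--Rivlin materials, Lopatinski\u{\i} determinant, polyconvexity.}

\begin{abstract}
We determine the weak and uniform Lopatinski\u{\i} conditions for Lax shocks of arbitrary amplitude in every Hadamard material, that is, in every hyperelastic material which carries longitudinal waves in all directions at all deformations. The dimension is arbitrary, isotropy is not required, and the only constitutive inequality is hyperbolicity. All Lax shocks are at least weakly stable, and uniform stability is equivalent to a matrix inequality that contains no frequencies. These shocks had previously been classified for compressible neo-Hookean energies only. We also classify the extreme shocks that enter an undistorted state of an arbitrary isotropic solid in dimension at least three, and we show that such a shock can be strongly unstable even if the energy is polyconvex.
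\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns planar shock fronts in a compressible, non-thermal, hyperelastic body of dimension $d\ge2$. Since the work of Majda \cite{M1,M2}, the multidimensional stability of such a front is read from its \emph{Lopatinski\u{\i} determinant} (see \cite{BS}). A zero of this function at a growing frequency makes the linearized problem ill-posed, and the shock is then \emph{strongly unstable}. If the function is bounded away from zero, the shock is \emph{uniformly stable}. In the remaining case it is \emph{weakly stable}.

Shocks of small amplitude were studied by M\'etivier \cite{Me1} for general systems and by Corli \cite{Co} in elasticity. Freist\"uhler and Plaza \cite{FP} developed the normal modes analysis for elastic phase boundaries; see also \cite{FMPV}. For Lax shocks of arbitrary amplitude, Plaza and Vallejo \cite{PV} considered the compressible neo-Hookean energies
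\begin{equation}\label{neo}
W(U)=\frac{\mu}{2}|U|^2+h(J),\qquad J=\det U,\quad \mu>0,\quad h''>0,\quad h'''<0,
\end{equation}
where $U$ is the deformation gradient. They proved that all Lax shocks are at least weakly stable, and they characterized uniform stability by an inequality to be checked at every transversal frequency. The same energies were treated in Eulerian coordinates, without a sign condition on $h'''$, by Morando, Trakhinin and Trebeschi \cite{MTT} and Trakhinin \cite{T} for $d=2$, and by Shafeev and Trakhinin \cite{ST} for $d=3$. The criterion in \cite{ST} involves a minimum over wave vectors, which the authors eliminate only for particular deformations. For general isotropic solids, the abstract of an earlier paper by Yegoryushkin and Shubin \cite{YS} reports a factorization of the dispersion equation of a longitudinal shock under uniaxial strain, together with sufficient conditions for instability.

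The energies \eqref{neo} form only a part of the class of Hadamard materials introduced by John \cite{J}. That class is defined by a property of waves: longitudinal waves can travel in every direction at every homogeneous deformation. Its isotropic members in dimension three are the compressible Mooney--Rivlin energies
\begin{equation}\label{MR}
W(U)=\frac{\mu_1}{2}|U|^2+\frac{\mu_2}{2}|\Cof U|^2+h(J);
\end{equation}
see \cite{J,BHT,DH}. When $\mu_2\ne0$ there are two shear speeds, which depend on the state and may coincide. Our first goal is to classify the shocks of all Hadamard materials, isotropic or not. Our second goal is to decide whether the absence of strong instability is a general feature of hyperelasticity.

We assume throughout that
\begin{gather}
W\in C^3(\M^d_+),\qquad W(OU)=W(U)\ \text{ for all rotations } O, \tag{W$_1$}\label{W1}\\
W''(U)(p\otimes\xi,p\otimes\xi)>0\qquad\text{for all } U\in\M^d_+,\ \ p,\xi\in\R^d\setminus\{0\}. \tag{W$_2$}\label{W2}
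\end{gather}
The first hypothesis is regularity and frame indifference. The second is the Legendre--Hadamard condition, which expresses hyperbolicity. For a shock in a Hadamard material, let $r$ be the density behind the front divided by the density ahead of it. Let $M\in(0,1)$ be the Mach number behind the front, relative to longitudinal waves. Our results can be summarized as follows. The precise statements are Theorems \ref{thmH} and \ref{thmI}, Corollary \ref{corU} and Proposition \ref{propC}.

\begin{maintheorem}
Let $d\ge2$ and assume \eqref{W1} and \eqref{W2}.
\begin{itemize}
\item[(a)] In a Hadamard material every Lax shock is extreme and at least weakly stable. It is uniformly stable if and only if an explicit half-line of symmetric $d\times d$ matrices contains a positive definite one. This is the case whenever $M^2(r-1)<1$, and in particular whenever $r\le2$. The constant $2$ is optimal.
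\item[(b)] In an isotropic material with $d\ge3$, the stability type of an extreme shock entering an undistorted state is decided by explicit inequalities between its speed and four elastic moduli. For convex energies of Ogden type no such shock is strongly unstable.
\item[(c)] There is a smooth, isotropic, polyconvex energy with a strongly unstable, compressive, extreme Lax shock entering its stress-free state.
\end{itemize}
\end{maintheorem}

The inequality $M^2(r-1)<1$ is Majda's criterion for isentropic gases \cite{M1}. For the energies \eqref{neo}, the comparison with gas dynamics is due to \cite{MTT,ST}.

All three parts rest on one formula. For any hyperelastic material, the Lopatinski\u{\i} determinant of an extreme shock is a nonzero multiple of $q\cdot R\xi$. Here $\xi$ and $q$ are the wave vector and the polarization of the only mode that overtakes the front, and $R$ is the Taylor remainder of the stress across the shock. This is an invariant form of an identity in \cite[\S4.2]{PV}, which builds on \cite{FP}. For Hadamard materials we show that $q\cdot R\xi$ is proportional to the difference of two positive definite quadratic forms. For \eqref{neo}, a reduction to two quadratic equations already appears in \cite{PV,T}.

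Section \ref{secelast} describes all Hadamard materials and Section \ref{secshock} describes their shocks. Section \ref{secmodes} contains the normal modes analysis for an arbitrary energy. The stability theorems and their applications are in Section \ref{secstab}, and Section \ref{secdisc} discusses their scope.

\subsection*{On notation}
We write $\M^d_+$ for the real $d\times d$ matrices with positive determinant, $\Sp$ for the symmetric positive definite ones, $\I$ for the identity and $e_j$ for the canonical basis. The product $a\cdot b=\sum a_ib_i$ is bilinear, also for complex vectors. For a symmetric matrix $K$ we put $K[a,b]=a\cdot Kb$ and $K[a]=K[a,a]$. Inequalities between symmetric matrices refer to their real quadratic forms. Given $U\in\M^d_+$, we set
\[
J=\det U,\qquad C=U^\top U,\qquad V=\Cof U=JU^{-\top},
\]
and denote columns by $U_j$ and $V_j$. Thus $V^\top V=\Cof C$. We write $\delta(C)=\det C$, so that $\delta'(C)(\xi\otimes\xi)=(\Cof C)[\xi]$. We often use that the minors of a matrix are affine along lines of rank one. Jumps are denoted by $\jp g=g^+-g^-$.

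\section{Elastodynamics and Hadamard materials}\label{secelast}

\subsection{The equations and the acoustic tensor}
Let $v$ be the velocity and $\sigma=\partial W/\partial U$ the first Piola--Kirchhoff stress. The equations of motion,
\begin{equation}\label{system}
U_t-\nabla_xv=0,\qquad v_t-\operatorname{div}_x\sigma(U)=0,
\end{equation}
form a system $u_t+\sum_j f^j(u)_{x_j}=0$ for $u=(U,v)$. We denote the flux Jacobians by $\sA^j(U)$. The symbol $\sA(\xi,U)=\sum_j\xi_j\sA^j(U)$ and the acoustic tensor $Q$ are given by
\begin{equation}\label{symbol}
\sA(\xi,U)(\dot U,\dot v)=-\big(\dot v\otimes\xi,\ (\sigma'(U)\dot U)\xi\big),\qquad Q(\xi,U)q=\big(\sigma'(U)(q\otimes\xi)\big)\xi .
\end{equation}
Both are polynomial in $\xi$, which may be complex, and $Q^\top=Q$. Eliminating $\dot U$, we see that $\omega\ne0$ is an eigenvalue of $\sA(\xi,U)$ if and only if $\omega^2$ is an eigenvalue of $Q(\xi,U)$, with the same multiplicity. By \eqref{W2}, $Q(\xi,U)>0$ for real $\xi\ne0$. For such $\xi$ the symbol has real spectrum, and its kernel has dimension $d^2-d$.

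\subsection{The structure of Hadamard materials}
A plane with normal $\xi$ in the reference configuration has normal $V\xi$ after the deformation. John's property therefore reads as follows.

\begin{definition}
A \emph{Hadamard material} is one for which $V\xi$ is an eigenvector of $Q(\xi,U)$ for all $U\in\M^d_+$ and all $\xi\in\R^d\setminus\{0\}$.
\end{definition}

We first extend the representation \eqref{MR} to anisotropic materials in any dimension. Let $P\subset\R^d$ be a plane spanned by the columns of a $d\times2$ matrix $\Pi$. The \emph{$P$-slice} through $C_0\in\Sp$ is the three-dimensional convex set of positive definite matrices $C_0+\Pi Y\Pi^\top$, with $Y$ symmetric of size $2\times2$. On it,
\begin{equation}\label{slicedet}
\delta(C_0+\Pi Y\Pi^\top)=\delta(C_0)\det\big(\I+Y\,\Pi^\top C_0^{-1}\Pi\big).
\end{equation}

\begin{lemma}\label{lemslice}
Suppose that $f\in C^3(\Sp)$ and $c\in C^1(\Sp)$ satisfy
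\begin{equation}\label{quartic}
f''(C)(\xi\otimes\xi,\xi\otimes\xi)=c(C)\,\big((\Cof C)[\xi]\big)^2\qquad\text{for all } C\in\Sp,\ \xi\in\R^d.
\end{equation}
Then on each slice there is a $C^1$ function $\gamma$ such that the restrictions of $f,c,\delta$ to the slice satisfy
\[
f''=c\,d\delta\otimes d\delta+\gamma\,\delta'',\qquad d\gamma=c\,d\delta,\qquad dc\wedge d\delta=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{slicedet}, $\delta''$ is a constant positive multiple of the nondegenerate quadratic form $\det Y$. The form $f''-c\,d\delta\otimes d\delta$ vanishes whenever $(Y_{11},Y_{12},Y_{22})=(x^2,xy,y^2)$. Comparing coefficients, it is a multiple of $\det Y$. This defines $\gamma$.

For a constant vector $Y$ we now have $d(\partial_Yf)=c\,(\partial_Y\delta)\,d\delta+\gamma\,\delta''(Y,\cdot)$. The exterior derivative of this identity is
\[
0=(\partial_Y\delta)\,dc\wedge d\delta+(d\gamma-c\,d\delta)\wedge\delta''(Y,\cdot).
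\]
At a given point, take two independent vectors $Y$ with $\partial_Y\delta=0$. The corresponding forms $\delta''(Y,\cdot)$ are independent, so $d\gamma=c\,d\delta$. Since $d\delta\ne0$, it follows that $dc\wedge d\delta=0$.
\end{proof}

\begin{proposition}\label{proprep}
Under \eqref{W1}, a material is a Hadamard material if and only if
\begin{equation}\label{rep}
W(U)=\tfrac12\Phi(C)+h(J),\qquad \Phi''(C)(\xi\otimes\xi,\xi\otimes\xi)=0\quad\text{for all } C,\ \xi,
\end{equation}
for some $C^3$ functions $\Phi$ and $h$. In that case, let $S(C)$ be the symmetric matrix representing $\Phi'(C)$. Then
\begin{equation}\label{long}
Q(\xi,U)V\xi=G(U)[\xi]\,V\xi\quad\text{for } \xi\in\C^d,\qquad\text{where } G(U):=S(C)+h''(J)\Cof C .
\end{equation}
\end{proposition}

\begin{proof}
Write $W(U)=f(C)$ with $f(C)=W(C^{1/2})$. For $p\in\R^d$ put $Y_p=U^\top p\otimes\xi+\xi\otimes U^\top p$. The chain rule gives
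\begin{equation}\label{chain}
p\cdot Q(\xi,U)q=2(p\cdot q)\,f'(C)(\xi\otimes\xi)+f''(C)(Y_p,Y_q).
\end{equation}
Take $q=V\xi$ and set $b=U^\top p$. Then $Y_q=2J\xi\otimes\xi$ and $p\cdot q=J\,C^{-1}[b,\xi]$. Hence the Hadamard property says that $f''(b\otimes\xi+\xi\otimes b,\xi\otimes\xi)=0$ whenever $C^{-1}[b,\xi]=0$. Equivalently, the quartic $f''(\xi\otimes\xi,\xi\otimes\xi)$ is constant on the connected ellipsoid $C^{-1}[\xi]=1$. By homogeneity, \eqref{quartic} holds for some $c\in C^1$.

By Lemma \ref{lemslice}, the ratio $c'(\xi\otimes\xi)/\delta'(\xi\otimes\xi)$ does not depend on $\xi$. The matrices $\xi\otimes\xi$ span the symmetric matrices, and the level sets of $\delta$ in $\Sp$ are connected. Therefore $c=H''(\delta)$ for some $H\in C^3(0,\infty)$. Since $\delta$ is affine along $\xi\otimes\xi$, the functions $\Phi=2(f-H(\delta))$ and $h(J)=H(J^2)$ satisfy \eqref{rep}.

Conversely, assume \eqref{rep}. Differentiation in $\xi$ gives $\Phi''(Y_p,\xi\otimes\xi)=0$. By \eqref{chain}, the term $\frac12\Phi$ contributes $S(C)[\xi]\,V\xi$ to $QV\xi$. The term $h(J)$ contributes $h''(J)\,V\xi\otimes V\xi$ to $Q$. This proves \eqref{long} for real $\xi$, and hence for complex $\xi$.
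\end{proof}

Any linear combination of minors of $C$ is an admissible $\Phi$. An anisotropic example is $\Phi=\tr(M_1C)+\tr(M_2\Cof C)$, with constant symmetric matrices $M_1$ and $M_2$. We next show that hyperbolicity alone supplies all the signs that we need.

\begin{lemma}\label{lemsign}
For a Hadamard material satisfying \eqref{W1} and \eqref{W2}, the representation \eqref{rep} can be chosen so that
\begin{equation}\label{signs}
h''(J)\ge0\quad\text{for all } J>0,\qquad S(C)\ge0\quad\text{for all } C\in\Sp .
\end{equation}
\end{lemma}

\begin{proof}
Fix $C$ and $\xi\ne0$, and let $C_t=C+t\,\xi\otimes\xi$ for $t>-1/C^{-1}[\xi]$. Both $\Phi(C_t)$ and $\delta(C_t)$ are affine in $t$. Thus $S(C_t)[\xi]$ and $(\Cof C_t)[\xi]$ are constant, while $\delta(C_t)$ takes every positive value. Applying \eqref{W2} and \eqref{long} at $U=C_t^{1/2}$, we obtain
\[
S(C)[\xi]+h''(J)(\Cof C)[\xi]>0\qquad\text{for every } J>0 .
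\]
So $h_0=\inf h''$ is finite, and $S(C)+h_0\Cof C\ge0$ for every $C$. Replace $\Phi$ by $\Phi+h_0\delta$ and $h$ by $h-h_0J^2/2$.
\end{proof}

From now on we assume \eqref{signs}.

\begin{lemma}\label{lemT}
Let $T(C)=\frac{d}{dt}S(C+te_1\otimes e_1)|_{t=0}$. Then $S_{11}$ and $T$ depend only on the entries $C_{ij}$ with $i,j\ge2$. Moreover $Te_1=0$, $T\ge0$, and
\begin{gather}
S(C+te_1\otimes e_1)=S(C)+tT,\label{Saffine}\\
Q(e_1,U)=S_{11}\I-UTU^\top+h''(J)\,V_1\otimes V_1.\label{Qnormal}
\end{gather}
\end{lemma}

\begin{proof}
Put $Y=e_1\otimes b+b\otimes e_1$, and take $\xi=e_1+tb$ in \eqref{rep}. The coefficients of $t$ and $t^2$ give
\[
\Phi''(C)(e_1\otimes e_1,Y)=0,\qquad \Phi''(C)(Y,Y)=-2T[b].
\]
The first identity says that $Te_1=0$ and that $\partial_YS_{11}=0$. Differentiating it in $C$ gives $\partial_YT=0$. As $b$ is arbitrary and $\Sp$ is convex, the first assertion and \eqref{Saffine} follow. Letting $t\to\infty$ in \eqref{Saffine} and using \eqref{signs}, we get $T\ge0$. The second identity and \eqref{chain} give \eqref{Qnormal}.
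\end{proof}

\section{Classical shock fronts}\label{secshock}

A planar front is a weak solution of \eqref{system} equal to a constant $u^-$ for $x\cdot\nu<st$ and to a different constant $u^+$ for $x\cdot\nu>st$. It is a \emph{Lax shock} if $s$ is not an eigenvalue of $\sA(\nu,U^\pm)$, and $\sA(\nu,U^+)$ has exactly one more eigenvalue below $s$ than $\sA(\nu,U^-)$, counted with multiplicity. In particular $s\ne0$.

We orient $\nu$ so that $s<0$. Then $u^-$ is the state ahead of the front and $u^+$ is the state behind it. We also rotate the reference configuration so that $\nu=e_1$, which preserves all our hypotheses. The Rankine--Hugoniot conditions become
\begin{equation}\label{RH}
\jp U=a\otimes e_1,\qquad \jp v=-sa,\qquad \jp\sigma e_1=s^2a,\qquad a\in\R^d\setminus\{0\}.
\end{equation}
The Lax condition says that $s^2$ is not an eigenvalue of $Q(e_1,U^\pm)$, and that $Q(e_1,U^+)$ has one more eigenvalue above $s^2$ than $Q(e_1,U^-)$. The shock is \emph{extreme} if $Q(e_1,U^-)<s^2\I$.

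The columns $U_2,\dots,U_d$ do not jump. Hence $V_1$ and $\theta:=|V_1|^2$ are the same on both sides. In a Hadamard material, so are $S_{11}$ and $T$.

\begin{proposition}\label{propshock}
Every Lax shock of a Hadamard material is extreme. It satisfies
\begin{equation}\label{Hshock}
a=\alpha V_1,\qquad \jp J=\alpha\theta\ne0,\qquad s^2=S_{11}+k\theta,\qquad 0\le h''(J^-)<k<h''(J^+),
\end{equation}
for some $\alpha\in\R$, where $k:=\jp{h'(J)}/\jp J$. Conversely, states and a speed $s<0$ that satisfy \eqref{Hshock} and the first two relations in \eqref{RH} form a Lax shock.
\end{proposition}

\begin{proof}
The segment from $U^-$ to $U^+$ lies in $\M^d_+$, and $\jp J=a\cdot V_1$. By Lemma \ref{lemT}, the matrix $Q_0=S_{11}\I-UTU^\top$ is constant on this segment. Integrating \eqref{Qnormal} along it, we find
\[
\jp\sigma e_1=Q_0a+\jp{h'(J)}V_1 .
\]
Since $U^\top V_1=Je_1$, we have $Q_0V_1=S_{11}V_1$. So $Q_0$ preserves $V_1^\perp$, where it coincides with both matrices $Q(e_1,U^\pm)$. As $s^2$ is not an eigenvalue of these, \eqref{RH} forces $a=\alpha V_1$ and $s^2=S_{11}+k\theta$.

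The eigenvalues on $V_1^\perp$ do not jump. The Lax condition therefore concerns only the remaining eigenvalue $S_{11}+h''(J^\pm)\theta$, and it reads $h''(J^-)<k<h''(J^+)$. Thus $k>0$, and $T\ge0$ gives $Q_0\le S_{11}\I<s^2\I$. The shock is extreme. The same formulas prove the converse.
\end{proof}

\section{Normal modes analysis for an arbitrary energy}\label{secmodes}

In this section $W$ is any energy satisfying \eqref{W1} and \eqref{W2}, and the shock is extreme. The matrices $\sA^j$, $\sA(\xi)$ and $Q(\xi)$ are evaluated at $U^+$.

\subsection{The Lopatinski\u{\i} determinant}
For $\Re\lambda>0$ and $\tilde\xi=(\xi_2,\dots,\xi_d)\in\R^{d-1}$, define
\[
\mathcal A(\lambda,\tilde\xi)=\Big(\lambda\I+\ii\sum_{j\ge2}\xi_j\sA^j\Big)(\sA^1-s\I)^{-1},\qquad
\cK(\lambda,\tilde\xi)=\lambda\jp u+\ii\sum_{j\ge2}\xi_j\jp{f^j(u)} .
\]
By hyperbolicity, $\mathcal A$ has no purely imaginary eigenvalue. Deforming $\tilde\xi$ to zero shows that it has exactly one eigenvalue $\beta$ with $\Re\beta<0$, counted with multiplicity. This is Hersh's lemma \cite{He}. Let $l$ be an associated left eigenvector. The normalized Lopatinski\u{\i} determinant of an extreme shock is (see \cite{BS} or \cite[Appendix A]{PV})
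\[
\Delta(\lambda,\tilde\xi)=\frac{l\,\cK(\lambda,\tilde\xi)}{|l|\,|(\lambda,\tilde\xi)|}.
\]

\begin{definition}\label{defstab}
The shock is \emph{strongly unstable} if $\Delta$ vanishes at some point with $\Re\lambda>0$. It is \emph{uniformly stable} if $\inf_{\Re\lambda>0}|\Delta|>0$. Otherwise it is \emph{weakly stable}.
\end{definition}

This definition does not require constant multiplicities. It agrees with that of \cite{PV} whenever the line spanned by $l$ extends continuously to $\Re\lambda=0$.

We parametrize the stable modes by complex plane waves. Let $\cW$ be the set of triples $(\xi,\omega,q)\in(\C\times\R^{d-1})\times\C\times\C^d$ such that
\begin{equation}\label{defW}
Q(\xi)q=\omega^2q,\qquad |q|=1,\qquad \Im\omega>s\Im\xi_1>0 .
\end{equation}
Let $\bW$ be the set of points in its closure with $\xi\ne0$. Finally, define the real matrix
\begin{equation}\label{defR}
R:=\sigma(U^-)-\sigma(U^+)-\sigma'(U^+)(U^--U^+).
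\end{equation}

\begin{theorem}\label{thmgen}
For each $(\lambda,\tilde\xi)$ with $\Re\lambda>0$ there is a point of $\cW$ with $\xi=(\xi_1,\tilde\xi)$ and $\omega=\ii\lambda+s\xi_1$. It is unique up to the phase of $q$. The shock is strongly unstable if and only if $q\cdot R\xi$ vanishes somewhere on $\cW$. It is uniformly stable if and only if $q\cdot R\xi$ vanishes nowhere on $\bW$.
\end{theorem}

\begin{proof}
Put $\xi_1=\ii\beta$ and $\omega=\ii\lambda+s\xi_1$. The equation $l\mathcal A=\beta l$ becomes $l\,\sA(\xi)=\omega l$. The conditions $\Re\lambda>0>\Re\beta$ become the inequalities in \eqref{defW}, and they imply $\omega\ne0$. Hence $\beta$ is the stable eigenvalue exactly when \eqref{defW} holds for some $q$. For such a $q$, it follows from \eqref{symbol} and $Q^\top=Q$ that
\[
l(\dot U,\dot v):=q\cdot(\sigma'(U^+)\dot U)\xi-\omega\,q\cdot\dot v
\]
satisfies $l\,\sA(\xi)=\omega l$. Since $\beta$ is simple, $q$ is unique up to a factor.

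Using $\jp{f^1}=s\jp u$, we have
\[
\cK=\ii\Big(\sum_{j=1}^d\xi_j\jp{f^j}-\omega\jp u\Big)=-\ii\big(\jp v\otimes\xi+\omega\jp U,\ \jp\sigma\xi+\omega\jp v\big).
\]
Consequently,
\[
\ii\,l\cK=q\cdot\big(Q(\xi)-\omega^2\I\big)\jp v+\omega\,q\cdot\big(\sigma'(U^+)\jp U-\jp\sigma\big)\xi=\omega\;q\cdot R\xi .
\]
This proves the assertion on strong instability.

By homogeneity we may restrict attention to the compact set $\bW\cap\{|\xi|=1\}$. There $\omega\ne0$, for otherwise $\xi$ would be real and $Q(\xi)$ singular. Also $(\lambda,\tilde\xi)\ne0$, for otherwise $s^2$ would be an eigenvalue of $Q(e_1)$. So $|\omega|$, $|l|$ and $|(\lambda,\tilde\xi)|$ lie between positive constants, and $|\Delta|$ is comparable to $|q\cdot R\xi|$. The last assertion follows by compactness.
\end{proof}

\subsection{Two lemmas on plane waves}
The real points of $\bW$ are the waves whose normal group velocity is at least the shock speed, in the following sense.

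\begin{lemma}\label{lemreal}
Let $\xi^0=(z_0,\tilde\xi)\in\R^d\setminus\{0\}$.
\begin{itemize}
\item[(a)] Let $\omega(z)$ and $q(z)\ne0$ be holomorphic near $z_0$, with $Q(z,\tilde\xi)q=\omega^2q$ and with $\omega$ real for real $z$. If $|\omega'(z_0)|\ge|s|$, then $(\xi^0,\pm\omega(z_0),q(z_0)/|q(z_0)|)\in\bW$ for one choice of sign.
\item[(b)] Let $\Omega$ be holomorphic near $\xi^0$ and real for real $\xi$. If there are points $(\xi,\Omega(\xi),q)\in\cW$ with $\xi\to\xi^0$, then $|\partial_{\xi_1}\Omega(\xi^0)|\ge|s|$. The same holds if $\tilde\xi$ is kept fixed and $\Omega$ is a function of $\xi_1$ alone.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose the sign so that $\omega'(z_0)/s\ge1$, and set $g(\zeta)=\omega(z_0+\zeta/s)-\omega(z_0)-\zeta$. If $g$ vanished identically, so would the polynomial $\det(Q(z,\tilde\xi)-(sz+c)^2\I)$ for some constant $c$. This is impossible, since its leading coefficient is $\det(Q(e_1)-s^2\I)\ne0$. Thus $g(\zeta)=b\zeta^n+O(\zeta^{n+1})$ with $b\ne0$ real, and $b>0$ if $n=1$. In every case there is a ray in $\Im\zeta>0$ on which $\Im g>0$ near the origin. For $z=z_0+\zeta/s$, these two inequalities are those in \eqref{defW}.

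(b) The quotient $\Im\Omega(\xi)/\Im\xi_1$ has modulus greater than $|s|$, and it tends to $\partial_{\xi_1}\Omega(\xi^0)$.
\end{proof}

\begin{lemma}\label{lemell}
Let $K\in\Sp$, let $x,y\in\R^d$, and suppose that $\omega^2=K[x+\ii y]$. Then $(\Im\omega)^2\le K[y]$. Equality holds only if $x$ and $y$ are linearly dependent.
\end{lemma}

\begin{proof}
Write $\omega=\omega_1+\ii\omega_2$. Then $\omega_1^2-\omega_2^2=K[x]-K[y]$ and $\omega_1\omega_2=K[x,y]$. Suppose that $\omega_2^2\ge K[y]$. Then $\omega_1^2\ge K[x]$, and so $K[x,y]^2\ge K[x]K[y]$. By the Cauchy--Schwarz inequality, $x+\ii y=\zeta n$ with $\zeta\in\C$ and $n\in\R^d$. Hence $\omega=\pm\zeta\sqrt{K[n]}$, which gives $\omega_2^2=K[y]$.
\end{proof}

\section{Stability results}\label{secstab}

\subsection{Hadamard materials}
Consider a Lax shock of a Hadamard material, with the notation of Proposition \ref{propshock}. The matrix
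\[
C_*:=(U^+)^\top U^-=C^+-\alpha J^+e_1\otimes e_1
\]
is symmetric and has determinant $J^+J^->0$. The determinant is affine on the segment from $C^+$ to $C_*$, so $C_*\in\Sp$. Define
\begin{equation}\label{GKN}
G:=S(C^+)+h''(J^+)\Cof C^+,\qquad K:=S(C_*)+k\Cof C_*,\qquad N:=Ge_1\otimes Ge_1-s^2G .
\end{equation}
These matrices are unaffected by the normalization made in Lemma \ref{lemsign}. By \eqref{signs} and \eqref{Hshock},
\begin{equation}\label{GKpos}
G>0,\qquad K>0,\qquad K_{11}=s^2<G_{11}.
\end{equation}
The form $N$ is positive on $e_1$ and negative definite on the $G$-orthogonal complement of $e_1$. It therefore has signature $(1,d-1)$. We set
\[
M^2:=s^2/G_{11},\qquad r:=J^-/J^+ .
\]

\begin{lemma}\label{lemdet}
On $\bW$ we have $\omega^2=G[\xi]$, and $q$ is a multiple of $V^+\xi$. Moreover,
\[
(V^+)^\top R=\jp J\,(G-K).
\]
Thus, on $\bW$, $q\cdot R\xi=0$ if and only if $G[\xi]=K[\xi]$.
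\end{lemma}

\begin{proof}
For $\Re\lambda>0$, the polynomial $G[\xi]-(\ii\lambda+s\xi_1)^2$ in $\xi_1$ has degree two and no real root. At $\tilde\xi=0$ its roots are $\ii\lambda/(\pm\sqrt{G_{11}}-s)$, one in each half-plane. By continuity it always has a root with $s\Im\xi_1>0$. By \eqref{long}, this root and the vector $V^+\xi$ give a point of $\cW$. The uniqueness in Theorem \ref{thmgen} proves the first assertion on $\cW$, and it passes to the closure.

We compute $R$ along the line $U_\epsilon=U^++\epsilon V_1\otimes e_1$, on which $U^-=U_{-\alpha}$. The stress is $\sigma=US(C)+h'(J)V$. We have $J_\epsilon=J^++\epsilon\theta$ and $C_\epsilon=C^++(2\epsilon J^++\epsilon^2\theta)e_1\otimes e_1$. From \eqref{Saffine} and $Te_1=0$,
\[
U_\epsilon S(C_\epsilon)=U_\epsilon S(C^+)+(2\epsilon J^++\epsilon^2\theta)U^+T .
\]
So the first term of $\sigma$ contributes $\alpha^2\theta\,U^+T$ to $R$. Since $\Cof U_\epsilon$ is affine in $\epsilon$, the second term contributes
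\[
h'(J^-)V^--h'(J^+)V^++h''(J^+)\jp JV^++h'(J^+)\jp V=\jp J\big(h''(J^+)V^+-kV^-\big).
\]
Now use $(V^+)^\top U^+=J^+\I$ and $(V^+)^\top V^-=\Cof C_*$ to obtain
\[
(V^+)^\top R=\jp J\big(\alpha J^+T+h''(J^+)\Cof C^+-k\Cof C_*\big).
\]
Finally, $\alpha J^+T=S(C^+)-S(C_*)$ by \eqref{Saffine}.
\end{proof}

\begin{theorem}[stability criteria for Hadamard materials]\label{thmH}
Consider any Lax shock of a Hadamard material satisfying \eqref{W1} and \eqref{W2}, in dimension $d\ge2$.
\begin{itemize}
\item[(a)] The shock is not strongly unstable.
\item[(b)] The following statements are equivalent.
\begin{itemize}
\item[(i)] The shock is uniformly stable.
\item[(ii)] $(G-K)[\xi]>0$ for every real $\xi\ne0$ with $N[\xi]\ge0$.
\item[(iii)] $G-K-tN>0$ for some $t\ge0$.
\item[(iv)] The matrix $N^{-1}(G-K)$ has real spectrum, its largest eigenvalue is positive and simple, and the corresponding eigenvector $x$ satisfies $N[x]>0$.
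\end{itemize}
\item[(c)] If $Ke_1$ is parallel to $Ge_1$, the shock is uniformly stable if and only if $K<(1+M^2)G$.
\item[(d)] If $M^2(r-1)<1$, and in particular if $r\le2$, the shock is uniformly stable.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose that $q\cdot R\xi=0$ at a point of $\bW$ with $\Im\xi_1\ne0$. By Lemma \ref{lemdet} and \eqref{GKpos},
\[
\omega^2=G[\xi]=K[\xi],\qquad (\Im\omega)^2\ge s^2(\Im\xi_1)^2=K[\Im\xi].
\]
Lemma \ref{lemell} gives $\xi=\xi_1e_1$. But then $(G-K)[\xi]=(G_{11}-s^2)\xi_1^2\ne0$, a contradiction. Hence every zero in $\bW$ has real $\xi$, and none lies in $\cW$.

(b) Apply Lemma \ref{lemreal} to $\pm\sqrt{G[\xi]}$, whose $\xi_1$-derivative is $\pm G[\xi,e_1]/\sqrt{G[\xi]}$. It shows that a real $\xi\ne0$ occurs in $\bW$ exactly when $N[\xi]\ge0$. So (i) holds if and only if $(G-K)[\xi]$ has no zero on the set $\{\xi\ne0:N[\xi]\ge0\}$. This set has two connected components. They contain $e_1$ and $-e_1$, where $G-K$ is positive. Thus (i) is equivalent to (ii).

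Clearly (iii) implies (ii). For the converse we use Yakubovich's S-lemma \cite{PT}: if $N$ and $H$ are real quadratic forms, $N$ takes a positive value, and $H\ge0$ wherever $N\ge0$, then $H-tN\ge0$ for some $t\ge0$. By (ii) and compactness, the lemma applies to $H=G-K-\epsilon\I$ for small $\epsilon>0$. This gives (iii).

Under either (iii) or (iv), there is a basis in which the two forms are
\[
N=\diag(1,-1,\dots,-1),\qquad G-K=\diag(t_1,-t_2,\dots,-t_d).
\]
Under (iii), diagonalize $N$ together with the definite form $G-K-tN$. Under (iv), take a multiple of $x$ as the first vector and diagonalize on its $N$-orthogonal complement, where $N$ is definite. The $t_j$ are the eigenvalues of $N^{-1}(G-K)$. In such a basis, both (iii) and (iv) say that $t_1>\max\{0,t_2,\dots,t_d\}$.

(c) Write $\xi=ze_1+\zeta$ with $G[\zeta,e_1]=0$, so that also $K[\zeta,e_1]=0$. Then $N[\xi]\ge0$ means $(G_{11}-s^2)z^2\ge M^2G[\zeta]$, while
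\[
(G-K)[\xi]=(G_{11}-s^2)z^2+(G-K)[\zeta].
\]
So (ii) holds if and only if $K[\zeta]<(1+M^2)G[\zeta]$ for all such $\zeta\ne0$. The same inequality always holds on $e_1$.

(d) We verify (ii). Let $N[\xi]\ge0$, and assume, as we may, that $e_1$ and $\xi$ span a plane $P$. The $P$-slice through $C^+$ contains $C_*$. By Lemma \ref{lemslice} with $f=\Phi$ and $c=0$, the function $\Phi-\gamma\delta$ is affine on this slice for some constant $\gamma$. Hence there is a fixed quadratic form $L$ on $P$ with
\[
S(C)=L+\gamma\Cof C\quad\text{on } P,\qquad\text{for all } C \text{ in the slice}.
\]
For $\epsilon>0$ consider $C^\epsilon=C^++(\epsilon-1)\Pi\big(\Pi^\top(C^+)^{-1}\Pi\big)^{-1}\Pi^\top$. By \eqref{slicedet}, $\delta(C^\epsilon)=\epsilon^2\delta(C^+)$, so $C^\epsilon$ stays in the slice. Differentiating \eqref{slicedet} gives $\Cof C^\epsilon=\epsilon\Cof C^+$ on $P$. Since $S(C^\epsilon)\ge0$ for all $\epsilon>0$, we conclude that $L\ge0$ and $\gamma\ge0$.

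Put $g=h''(J^+)+\gamma$ and $\kappa=k+\gamma$, so that $g>\kappa>0$. Put also
\[
n=\theta^{-1/2}(\Cof C^+)[\xi,e_1],\qquad p=(\Cof C^+)[\xi]-n^2>0 .
\]
The Sherman--Morrison formula gives
\[
\big(\Cof(C^++te_1\otimes e_1)\big)[\xi]=n^2+p+t\theta p/(J^+)^2 .
\]
For $t=-\alpha J^+$ this equals $n^2+rp$. Therefore
\[
G[\xi]=L[\xi]+g(n^2+p),\qquad K[\xi]=L[\xi]+\kappa(n^2+rp),\qquad M^2=\frac{L[e_1]+\kappa\theta}{L[e_1]+g\theta}\ge\frac{\kappa}{g}.
\]
Since $s^2=L[e_1]+\kappa\theta$, the condition $N[\xi]\ge0$ and the Cauchy--Schwarz inequality yield
\[
s^2G[\xi]\le\big(L[\xi,e_1]+g\sqrt\theta\,n\big)^2\le s^2\big(L[\xi]+g^2n^2/\kappa\big).
\]
Thus $(g-\kappa)n^2\ge\kappa p$. It follows that
\[
(G-K)[\xi]=(g-\kappa)n^2+(g-\kappa r)p\ge\big(g-\kappa(r-1)\big)p,
\]
and the right side is positive when $M^2(r-1)<1$.
\end{proof}

\begin{remark}[sharpness of (d)]\label{remsharp}
Let $0<M<1$ and $M^2(r-1)>1$. Take $0<\mu<M^2$ and an energy \eqref{neo} such that $h''(1)=1-\mu$ and the mean of $h''$ on $[1,r]$ is $k=M^2-\mu$. The states $U^+=\I$ and $U^-=\diag(r,1,\dots,1)$ form a Lax shock with these values of $M$ and $r$. Here $G=\I$ and $K=\diag(M^2,\mu+kr,\dots,\mu+kr)$. By (c), the shock is uniformly stable if and only if $(M^2-\mu)(r-1)<1$, which fails for small $\mu$. In particular, every $r>2$ is the compression ratio of some weakly stable shock.
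\end{remark}

\subsection{Isotropic materials}
We now drop the Hadamard property and assume that $W$ depends only on the singular values of $U$. Consider an extreme shock with
\begin{equation}\label{axial}
U^\pm=\diag(\vartheta^\pm,\ell,\dots,\ell),\qquad \vartheta^\pm,\ell>0 .
\end{equation}
Write $W_{ij,kl}$ for $\partial^2W/\partial U_{ij}\partial U_{kl}$ at $U^+$, and define
\[
A=W_{11,11},\qquad B=W_{12,12}=W_{21,21},\qquad D=W_{22,22},\qquad E=W_{11,22}+W_{12,21}.
\]
The two expressions for $B$ agree because $W(U^\top)=W(U)$. By \eqref{W2}, $A,B,D>0$. We call the shock \emph{axial} if \eqref{axial} holds and $B<s^2<A$. By symmetry $Q(e_1)=\diag(A,B,\dots,B)$, so these inequalities are automatic when $d\ge3$. We set
\begin{equation}\label{params}
E_*=W_{12,21}+\frac{\jp{\sigma_{22}}}{\jp\vartheta},\qquad m=\frac{E_*-E}{A-s^2},\qquad X=-Em .
\end{equation}
The quadratic polynomial
\[
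\varphi(x)=(x-D)\big((A-s^2)x-E^2\big)-(s^2-B)Bx
\]
has positive leading coefficient and $\varphi(D)<0$. It therefore has exactly one root $X_*$ in $(D,\infty)$.

\begin{theorem}[stability criteria for axial shocks]\label{thmI}
An axial shock of an isotropic material is strongly unstable if and only if $X>X_*$. If $X=X_*$, it is weakly stable. If $X<X_*$, it is weakly stable when $E\ne0$ and one of the following conditions holds, and it is uniformly stable otherwise.
\begin{itemize}
\item[(i)] $(A-B)m+E\ne0$, the number $Z=\dfrac{m(Em+D-B)}{(A-B)m+E}$ is positive, and
\[
Z\,(Am^2+Em+BZ)^2\ \ge\ s^2(Em+D+BZ)(m^2+Z)^2 .
\]
\item[(ii)] $m=0$, $D=B$ and $E^2\ge4Bs^2$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a plane.}
We have $W(OUO^\top)=W(U)$ for every orthogonal $O$. In particular, $\sigma(U)$ is diagonal when $U$ is. So $R$ is diagonal, with
\[
R_{11}=\jp\vartheta(A-s^2)\ne0,\qquad R_{22}=\dots=R_{dd}=\jp\vartheta(E-E_*).
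\]
The compact group of orthogonal matrices fixing $e_1$ acts on $\cW$ by $(\xi,\omega,q)\mapsto(O\xi,\omega,Oq)$, and it preserves $q\cdot R\xi$. It thus suffices to consider the points of $\cW$ with $\xi=(z,\eta,0,\dots,0)$, $\eta\ge0$, and their limits.

For such $\xi$, the coordinate reflections show that $Q(\xi)$ is the direct sum of the block
\begin{equation}\label{block}
\begin{pmatrix}Az^2+B\eta^2&Ez\eta\\ Ez\eta&Bz^2+D\eta^2\end{pmatrix}
\end{equation}
and, if $d\ge3$, of $(Bz^2+B'\eta^2)\I$ for some $B'>0$. By Lemma \ref{lemell} and $B<s^2$,
\begin{equation}\label{slow}
\omega^2=Bz^2+c\eta^2\ \text{ with } c>0\ \text{ is impossible on }\bW\text{ when }\Im z\ne0 .
\end{equation}
Hence $q=(q_1,q_2,0,\dots,0)$, and $q\cdot R\xi=0$ reads $zq_1=m\eta q_2$.

There is no zero with $\eta=0$. Indeed, such a zero would have $q_1=0$ and $\omega^2=Bz^2$. By \eqref{slow}, $z$ would be real. But $Bz^2$ is then a simple eigenvalue of the block, with $|\partial_z\omega|=\sqrt B<|s|$, which contradicts Lemma \ref{lemreal}(b). By homogeneity we take $\eta=1$ from now on.

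At a zero with $z\ne0$, the vector $(q_1,q_2)$ is parallel to $(m,z)$. The latter is an eigenvector of \eqref{block} with eigenvalue $\omega^2$ if and only if
\begin{equation}\label{two}
\omega^2=Em+D+Bz^2,\qquad \big((A-B)m+E\big)z^2=m(Em+D-B).
\end{equation}
If $(A-B)m+E=0$, these equations force $\omega^2=Bz^2+c$ with $c\in\{B,D\}$. We call this the degenerate case.

\emph{Step 2: zeros with $\Im z\ne0$.}
The degenerate case is excluded by \eqref{slow}. So $z^2$ is real, $z=\ii y$ with $sy>0$, and $\omega^2=D-X-By^2$ is real. The condition $\Im\omega\ge sy$ then gives
\begin{equation}\label{ineq}
X-D\ge(s^2-B)y^2,
\end{equation}
with strict inequality on $\cW$. In particular $X>D$ and $E\ne0$. Multiplied by $E$, the second equation in \eqref{two} becomes
\begin{equation}\label{ysq}
\big((A-B)X-E^2\big)y^2=X(X-D+B).
\end{equation}
Thus $(A-B)X-E^2>0$, and expansion gives
\[
\big((A-B)X-E^2\big)\big(X-D-(s^2-B)y^2\big)=\varphi(X).
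\]
Hence $X\ge X_*$, and $X>X_*$ if the zero lies in $\cW$.

Conversely, let $X\ge X_*$. Then $X>D$ and $\varphi(X)\ge0$. So $E\ne0$ and $(A-B)X>(A-s^2)X>E^2$. Define $y$ by \eqref{ysq} and $sy>0$. The last identity gives \eqref{ineq}, and $z=\ii y$, $\omega=\ii(X-D+By^2)^{1/2}$ solve \eqref{two}. If $X>X_*$, this is a zero in $\cW$.

If $X=X_*$, then $\omega=sz$, which corresponds to $\lambda=0$. Consider the characteristic equation of \eqref{block} with $\omega=\ii\lambda+sz$. It is polynomial in $z$, with leading coefficient $(A-s^2)(B-s^2)\ne0$. So our root is a limit of roots as $\lambda\downarrow0$, and these give points of $\cW$. The limiting eigenspace of the block is a line, because $Ez\ne0$. We therefore have a zero in $\bW$.

This proves the first two assertions. When $X<X_*$, only zeros with real $z$ remain.

\emph{Step 3: zeros with real $z$.}
Suppose that $E=0$. By \eqref{slow}, on $\cW$ we have $q_2=0$ and $\omega^2=Az^2+B$. A zero would need $z=0$, where $\partial_z\omega=0$. This is excluded by Lemma \ref{lemreal}(b).

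Suppose that $E\ne0$. For real $z$ the eigenvalues of the block are simple, unless $z=0$ and $D=B$. By Lemma \ref{lemreal}, a simple eigenvalue gives a point of $\bW$ exactly when $|\partial_z\omega|\ge|s|$. This fails at $z=0$, since the characteristic polynomial is even in $z$. At a solution of \eqref{two} with $z\ne0$, first-order perturbation theory gives
\[
\omega\,\partial_z\omega=\frac{q\cdot(\partial_zQ)q}{2\,q\cdot q}=\frac{z\,(Am^2+Em+Bz^2)}{m^2+z^2}.
\]
In the degenerate case this equals $Bz$, so $|\partial_z\omega|<\sqrt B<|s|$. Otherwise, a real solution $z\ne0$ exists exactly when $Z>0$. Then $z^2=Z$, and $|\partial_z\omega|\ge|s|$ is the inequality in (i).

Finally, let $z=0$ and $D=B$. The block equals $B\I+z\left(\begin{smallmatrix}Az&E\\E&Bz\end{smallmatrix}\right)$, and the last matrix has simple eigenvalues $\pm E$ at $z=0$. So there are two holomorphic branches, with $q(0)$ parallel to $(1,\pm1)$ and $|\partial_z\omega(0)|=|E|/(2\sqrt B)$. All nearby points of $\cW$ lie on them. By Lemma \ref{lemreal}, they give a zero in $\bW$ exactly when (ii) holds.
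\end{proof}

A state is \emph{undistorted} if $U$ is a positive multiple of a rotation. When the state ahead is undistorted, the criteria involve only $s$ and the acoustic tensor behind the front.

\begin{corollary}\label{corU}
Consider an extreme shock of an isotropic material, with $U^-$ undistorted. If $d\ge3$, the shock is axial after a rotation of space. If $d=2$, assume this. Then Theorem \ref{thmI} applies with $E_*=s^2-B$. With $F:=E+B$, the shock is strongly unstable if and only if
\begin{equation}\label{critU}
F<0\qquad\text{and}\qquad F(F-s^2)>D(A-s^2).
\end{equation}
In particular, it is not strongly unstable if, in terms of the singular values $\vartheta_i$,
\begin{equation}\label{Ogden}
W=\sum_i\phi(\vartheta_i)+\sum_{i<j}\chi(\vartheta_i\vartheta_j)+h(J)
\end{equation}
with convex $C^2$ functions $\phi,\chi,h$. This covers Ogden's energies \cite{O} with convex terms.
\end{corollary}

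\begin{proof}
By frame indifference we may take $U^-=\ell\I$. Then $\sigma(U^-)$ is a multiple of $\I$. The set of solutions $a$ of
\[
\big(\sigma(\ell\I+a\otimes e_1)-\sigma(\ell\I)\big)e_1=s^2a
\]
is invariant under the rotations fixing $e_1$. If $d\ge3$ and $a$ is not parallel to $e_1$, the orbit of $a$ has a nonzero tangent vector. That vector lies in the kernel of $Q(e_1,U^+)-s^2\I$, which is impossible. So the shock is axial.

Differentiate $\sigma(OU^+O^\top)=O\sigma(U^+)O^\top$ along the rotations of the $(e_1,e_2)$-plane. This gives
\begin{equation}\label{rot}
(\vartheta^+-\ell)(W_{12,12}+W_{12,21})=\sigma^+_{11}-\sigma^+_{22}=\jp{\sigma_{11}}-\jp{\sigma_{22}}.
\end{equation}
Since $\vartheta^+-\ell=\jp\vartheta$ and $\jp{\sigma_{11}}=s^2\jp\vartheta$, we get $E_*=s^2-B$. It follows that
\[
X=\frac{E(F-s^2)}{A-s^2},\qquad (A-s^2)X-E^2=-E(s^2-B),\qquad \varphi(X)=E(s^2-B)\Big(D-\frac{F(F-s^2)}{A-s^2}\Big).
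\]
If $X>X_*$, the last two quantities are positive. So $E<0$ and $F(F-s^2)>D(A-s^2)>0$. As $F<B<s^2$, this forces $F<0$. Conversely, \eqref{critU} gives $E<F<0$. Then $\varphi(X)>0$ and $X>F(F-s^2)/(A-s^2)>D$, so $X>X_*$.

Write $W=w(\vartheta_1,\dots,\vartheta_d)$. By \eqref{rot},
\[
F=\partial_1\partial_2w+\frac{\partial_1w-\partial_2w}{\vartheta_1-\vartheta_2}\qquad\text{at } U^+ .
\]
As a function of $(\vartheta_1,\vartheta_2)$, the energy \eqref{Ogden} has the form $g_1(\vartheta_1)+g_1(\vartheta_2)+g_2(\vartheta_1\vartheta_2)$ with $g_1,g_2$ convex. Hence
\[
F=\frac{g_1'(\vartheta_1)-g_1'(\vartheta_2)}{\vartheta_1-\vartheta_2}+\vartheta_1\vartheta_2\,g_2''(\vartheta_1\vartheta_2)\ge0 .\qedhere
\]
\end{proof}

\subsection{Applications}

\subsubsection{Mooney--Rivlin materials}
Let $d=3$ and take the energy \eqref{MR} with $\mu_1>0$, $\mu_2\ge0$ and $h''\ge0$. It satisfies \eqref{W2}, and $S(C)=\mu_1\I+\mu_2((\tr C)\I-C)$. By Theorem \ref{thmH}, all its Lax shocks are at least weakly stable, whatever the prestrain and the direction of propagation.

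If $U^\pm$ are diagonal, so are $G$ and $K$, and part (c) of that theorem applies. For example, take $U^+=\I$ and $U^-=\diag(r,1,1)$, as in the applications of \cite{PV}. Then
\[
G=(\mu_1+2\mu_2+h''(1))\I,\qquad K_{22}=K_{33}=s^2+(\mu_2+k)(r-1).
\]
Such a Lax shock is uniformly stable if and only if
\[
(\mu_2+k)(r-1)<\mu_1+2\mu_2+h''(1).
\]
For the Blatz volumetric energy, $h''=b/J^2$ with $b>0$, every $r>1$ gives a Lax shock, and the criterion reads $\mu_2(r-3)<\mu_1+b/r$. When $\mu_2=0$ it always holds, as found in \cite{PV}. For any $\mu_2>0$ it fails for large $r$. The second invariant thus creates a transition to weak stability that the neo-Hookean model does not have.

\subsubsection{A polyconvex material with a strongly unstable shock}
Choose $\psi\in C^\infty(\R)$ that vanishes on $(-\infty,\frac18]$ and satisfies
\[
\operatorname{supp}\psi''\subset[\tfrac18,\tfrac38],\qquad 0\le\psi''\le12=\psi''(\tfrac14),\qquad \int_\R\psi''\le\tfrac12 .
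\]
In any dimension $d\ge2$, define
\begin{equation}\label{counter}
W(U)=\tfrac12|U|^2+\psi\big(|U|^2-2J-d+2\big)+h(J),\qquad h(J)=12(J-1)^2-\log J-\psi\big((J-1)^2\big).
\end{equation}
If $\psi$ is replaced by zero, this is a Ciarlet--Geymonat energy \cite{CG} of the form \eqref{neo}. The two energies agree near the rotations.

\begin{proposition}\label{propC}
The energy \eqref{counter} is smooth, isotropic and polyconvex. It satisfies \eqref{W1} and \eqref{W2}, attains its minimum exactly at the rotations, and tends to infinity as $J\to0$. The data
\[
U^-=\I,\qquad U^+=\diag(\tfrac12,1,\dots,1),\qquad s=-\sqrt{27}
\]
define an extreme Lax shock, and the longitudinal field is genuinely nonlinear between its end states. This shock is strongly unstable, although its Lopatinski\u{\i} determinant does not vanish for $\tilde\xi=0$.
\end{proposition}

\begin{proof}
We have $h''=24+J^{-2}-2\psi'-4(J-1)^2\psi''\ge24-1-18>0$, where $\psi'$ and $\psi''$ are evaluated at $(J-1)^2$. Since $\psi$ is convex and nondecreasing, $W$ is a convex function of $(U,J)$. The function $\frac12|U|^2-\log J$ is minimal exactly at the rotations and blows up as $J\to0$. The rest of $W$ is nonnegative and vanishes at the rotations. The acoustic tensor is
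\begin{equation}\label{Qcounter}
Q(\xi,U)=(1+2\psi')|\xi|^2\I+4\psi''\,(U-V)\xi\otimes(U-V)\xi+h''\,V\xi\otimes V\xi,\qquad \xi\in\R^d,
\end{equation}
where $\psi'$ and $\psi''$ are now evaluated at $|U|^2-2J-d+2$. This gives \eqref{W2}.

For $U=\diag(\vartheta,1,\dots,1)$ the two terms containing $\psi$ cancel. Hence $\sigma_{11}=\vartheta-\vartheta^{-1}+24(\vartheta-1)$. Its second derivative is negative, which is genuine nonlinearity. We obtain $s^2=\jp{\sigma_{11}}/\jp\vartheta=27$ and $A=29$. Ahead of the front, $Q(e_1,\I)$ has the eigenvalues $26$ and $1$. Behind it, $B=1+2\psi'(\frac14)\in[1,2]$. So the shock is extreme and axial.

At $U^+$ we have $V=\diag(1,\frac12,\dots,\frac12)$ and $h''=17-B$. From \eqref{Qcounter},
\[
F=B-12+\tfrac12h''=\tfrac12(B-7)\le-\tfrac52,\qquad D=B+12+\tfrac14h''<18 .
\]
Therefore $F(F-s^2)>73$, while $D(A-s^2)<36$. Thus \eqref{critU} holds. The last assertion was shown in Step 1 of the proof of Theorem \ref{thmI}.
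\end{proof}

The same data form a shock of the Ciarlet--Geymonat energy. There $G=\diag(29,8,\dots,8)$ and $K=\diag(27,14,\dots,14)$. Since $14<8(1+\frac{27}{29})$, that shock is uniformly stable. The two materials have the same energy on all uniaxial strains, so the uniaxial response does not determine the stability of the front.

\subsubsection{A Varga material}
Under prestrain, strong instability occurs even in the class \eqref{Ogden}. For $\epsilon>0$ and $d\ge2$, let
\[
W=\sum_i\vartheta_i+h(J),\qquad h(J)=\tfrac12(J-1)^2-J+\epsilon(J-\log J).
\]
This material is stress-free at $\I$, and $h''>0>h'''$ as in \eqref{neo}. At $U=\diag(\vartheta_i)$, the second derivative of $\sum\vartheta_i$ in a direction $H$ is $\sum_{i<j}(H_{ij}-H_{ji})^2/(\vartheta_i+\vartheta_j)$. For $H=p\otimes\xi\ne0$ it vanishes only when $p$ is parallel to $\xi$, and then $h''\,(p\cdot V\xi)^2>0$. So \eqref{W2} holds.

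Take $\ell=1$, $\vartheta^-=3$ and $\vartheta^+=\frac12$ in \eqref{axial}. Then
\[
s^2=1+\tfrac23\epsilon,\quad A=1+4\epsilon,\quad B=\tfrac23,\quad D=\tfrac14+\epsilon,\quad E=-\tfrac16+2\epsilon,\quad E_*=\tfrac73+2\epsilon .
\]
The eigenvalues of $Q(e_1,U^-)$ are $1+\epsilon/9$ and $\frac14$, so this is an axial shock. As $\epsilon\to0$ we have $X=\frac1{8\epsilon}-\frac32\to\infty$ and
\[
\frac{\varphi(X)}X=-EE_*\Big(1-\frac DX\Big)-(s^2-B)B\longrightarrow\frac7{18}-\frac29>0 .
\]
By Theorem \ref{thmI}, the shock is strongly unstable for small $\epsilon$.

\section{Discussion}\label{secdisc}

The absence of strongly unstable shocks, proved in \cite{PV,T,ST} for neo-Hookean energies, follows from hyperbolicity and John's property of longitudinal waves. The reason is that a zero of the Lopatinski\u{\i} determinant must satisfy a second dispersion relation $\omega^2=K[\xi]$. The form $K$ is positive definite and its normal speed is exactly the shock speed, which leaves no room for a growing mode. Proposition \ref{propC} shows that John's property cannot be replaced by isotropy, polyconvexity and genuine nonlinearity along the shock.

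Our results concern the Lopatinski\u{\i} conditions of Definition \ref{defstab}. The passage from uniform stability to local existence of curved fronts uses the block structure condition, which holds when the characteristic speeds have constant multiplicity \cite{M2,Me2}. Multiplicities are not constant for \eqref{MR} with $\mu_2\ne0$, and we do not prove a nonlinear existence theorem in that case. The theory of M\'etivier and Zumbrun \cite{MZ} is the natural tool for it.

Outside the Hadamard class, Theorem \ref{thmgen} applies to every extreme shock, but we have reduced it to closed-form inequalities only for axial shocks. Non-extreme shocks of such materials and thermal effects are not treated here.

\end{document}
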